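# A short proof of the coarse Menger theorem for surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blažej, Pilipczuk and Protopapas proved that if a graph embeddable in a fixed surface has no $k$ paths from $S$ to $T$ pairwise at distance more than $d$, then a bounded number of balls of radius $d$ meet all $S$–$T$ paths. We give a short proof that uses only Menger's theorem and Euler's formula. It works for all graphs with no $K_{3,t}$ minor and needs only $O(t(d+1)k^6)$ balls. A separate argument reduces the radius to the optimal value $\lfloor d/2\rfloor$, at the cost of more balls.

## 1. Introduction

Graphs are finite. For $S,T\subseteq V(G)$, an *$S$–$T$ path* is a path with one end in $S$ and the other in $T$; a single vertex of $S\cap T$ counts. Fix an integer $d\ge 0$. Two subgraphs or vertex sets are *far* if no path of $G$ of length at most $d$ joins them. In particular, far sets are disjoint.

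**Theorem A** (Blažej, Pilipczuk and Protopapas [3]). *For every surface $\Sigma$ there is a function $f$ with the following property. Let $G$ be embeddable in $\Sigma$ and let $S,T\subseteq V(G)$. If $G$ has no $k$ pairwise far $S$–$T$ paths, then there is a set $X$ of at most $f(k,d)$ vertices such that every $S$–$T$ path is within distance $d$ of $X$.*

### Previous work

A coarse Menger theorem for all graphs, with $k-1$ balls of bounded radius, was conjectured by Albrechtsen, Huynh, Jacobs, Knappe and Wollan [1] and by Georgakopoulos and Papasoglu [8]. Nguyen, Scott and Seymour disproved it [13], even with any bounded number of balls [14]. They proved it for plane graphs with $S\cup T$ on one face [15].

The proof of Theorem A in [3] uses the grid theorem, a structure theorem for graphs with annotated vertices, and a combing lemma based on the unique linkage theorem. It then builds a global tree-decomposition and, for positive genus, cuts the surface along short curves. It gives $d^{O(1)}2^{O(k\log k)}$ balls on the sphere, and a bound doubly exponential in $k$ on other surfaces. The authors note that their method cannot give a bound subexponential in $k$.

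Independently, Liu [9] proved a version for every excluded minor, also for locally finite graphs. For finite graphs on a surface his balls have radius $14(d+1)$, so his statement does not contain Theorem A. He also shows that, with radius $O(d+1)$, the number of balls can be made independent of $d$. As described in [3], his proof also relies on graph minor structure theory. I know of no other proof for surfaces, or even for planar graphs.

### What is new

**Theorem 1.** *Let $k,t\ge1$, let $G$ have no $K_{3,t}$ minor, and let $S,T\subseteq V(G)$. If $G$ has no $k$ pairwise far $S$–$T$ paths, then there is a set $X$ of at most $10^4\,t(d+1)k^6$ vertices such that every $S$–$T$ path is within distance $d$ of $X$.*

Theorem 1 implies Theorem A. By Euler's formula, a simple bipartite graph with $v\ge3$ vertices that embeds in a surface of Euler genus $g$ has at most $2(v-2+g)$ edges. So $K_{3,2g+3}$ does not embed. Embeddability is preserved by taking minors, so Theorem A holds with
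$$f(k,d)=10^4(2g+3)(d+1)k^6 .$$
(The case $k=0$ is vacuous.) This is our only use of topology.

Section 2 is the complete proof of Theorem 1. The only result it quotes is Menger's theorem [12]: if no set of fewer than $p$ vertices meets all $U$–$U'$ paths, then there are $p$ disjoint $U$–$U'$ paths.

The idea is that only the two end pieces of each path need to be chosen far apart. We find many pairwise far paths growing out of $S$ and out of $T$, and join them in pairs by bundles of paths that are merely disjoint. The excluded minor then forces some path in each bundle to be usable.

Section 3, which is not needed for Theorem A, improves the radius to $\lfloor d/2\rfloor$.

### Credit for ideas

Step 1 below adapts the standard construction of a haven [16] or tangle from a minimal counterexample to an Erdős–Pósa statement; see, for example, [4]. Growing a set one vertex at a time against a haven, as in Step 2, is in the spirit of [2]. Lemma 2 is modelled on Gale–Shapley matching with quotas [7] and on the proof of Pym's linkage theorem in [6]. Excluding $K_{3,t}$ is also used to thin out systems of paths in [11].

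## 2. Proof of Theorem 1

Each path has a chosen direction, and segments of paths are nonempty. We begin with two lemmas. The first holds in every graph.

**Lemma 2.** *Let $Q_1,\dots,Q_n$ be disjoint paths and let $m\ge1$. Let $\mathcal L$ be a set of disjoint paths, each starting on some $Q_i$, with at most $m$ starting on each. Then there are initial segments $A_i$ of the $Q_i$, and final segments of at least half of the paths in $\mathcal L$, such that each of these final segments meets $\bigcup_i A_i$ exactly in its first vertex, and at most $m$ of them start on each $A_i$.*

*Proof.* Given initial segments $A_1,\dots,A_n$, say that $A_i$ *owns* $R\in\mathcal L$ if $R$ meets $\bigcup_jA_j$ and its last vertex in this union lies in $A_i$. Choose the segments with maximum total length, subject to each owning at most $m$ paths. One-vertex segments satisfy this condition, so a choice exists.

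Extending $A_i$ by one vertex $v$ can change the ownership of only the path through $v$, and only by giving it to $A_i$. So by maximality, $A_i$ owns exactly $m$ paths whenever $A_i\ne Q_i$.

Let $s$ be the number of indices with $A_i\neq Q_i$. At least $sm$ paths are owned. An unowned path must start on some $Q_i$ with $A_i\ne Q_i$, so at most $sm$ paths are unowned. Hence at least half of the paths are owned. Take the final segment of each owned path from its last vertex in $\bigcup_jA_j$. ∎

**Lemma 3.** *Let $G$ have no $K_{3,t}$ minor, and let $A,B,C$ be disjoint connected subgraphs. Let $\mathcal L$ be a set of disjoint paths from $A$ to $B$ with no inner vertex in $A\cup B\cup C$. Then at most $(t-1)d$ members of $\mathcal L$ are joined to $C$ by a path of length at most $d$ in $G-(A\cup B)$.*

*Proof.* In $G-(A\cup B)$, contract the interior of each member of $\mathcal L$, if nonempty, to a *marked* vertex. Each member counted in the lemma gives a marked vertex whose distance from $C$ in the contracted graph lies in $\{1,\dots,d\}$.

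Suppose that $t$ marked vertices have the same distance $j\in\{1,\dots,d\}$ from $C$. The vertices at distance less than $j$ form a connected set adjacent to each of these $t$ vertices. This set, $A$ and $B$ then form one side of a $K_{3,t}$ minor of $G$, a contradiction. So each of the $d$ distances occurs at most $t-1$ times. ∎

Now put
$$q=kt(d+1),\qquad n=8k,\qquad m=32k^2q,\qquad p=nm,\qquad \ell=18kp .$$
For a family $\mathcal F$ of $S$–$T$ paths, let $\nu(\mathcal F)$ be the largest number of pairwise far members. Let $\tau(\mathcal F)$ be the smallest size of a vertex set $X$ such that no member is far from $X$.

Suppose that Theorem 1 fails. Since $2k\ell=9216\,t(d+1)k^6$, the family of all $S$–$T$ paths has $\nu<k$ and $\tau>2k\ell$. We obtain a contradiction by finding $k$ pairwise far $S$–$T$ paths.

### Step 1. Every small set leaves one big component

Choose an inclusion-minimal nonempty family $\mathcal F$ of $S$–$T$ paths with
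$$\tau(\mathcal F)>(2\nu(\mathcal F)-1)\ell .$$
Such a family exists, because the family of all $S$–$T$ paths satisfies the inequality.

Let $X$ be a set of at most $\ell$ vertices. Since $\tau(\mathcal F)>\ell$, some member of $\mathcal F$ is far from $X$. We claim that all such members lie in one component of $G-X$.

Otherwise, let $\mathcal F_1$ consist of those in one component and $\mathcal F_2$ of the rest, both nonempty. Every path from a member of $\mathcal F_1$ to a member of $\mathcal F_2$ meets $X$, and so has length more than $d$. Thus $\nu(\mathcal F_1)+\nu(\mathcal F_2)\le\nu(\mathcal F)$. By minimality,
$$\tau(\mathcal F)\le |X|+\tau(\mathcal F_1)+\tau(\mathcal F_2)\le \ell+(2\nu(\mathcal F_1)-1)\ell+(2\nu(\mathcal F_2)-1)\ell\le(2\nu(\mathcal F)-1)\ell,$$
a contradiction.

Call this component $\beta(X)$. If $X\subseteq X'$ and $|X'|\le\ell$, then a member far from $X'$ lies in both $\beta(X)$ and $\beta(X')$. Hence $\beta(X')\subseteq\beta(X)$.

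### Step 2. Far paths growing out of $S$ and $T$

For $i=1,\dots,18k$ in turn, define paths $P_i,Q_i$ and a set $Y_i$ of at most $p$ vertices as follows.

- Choose $P_i\in\mathcal F$ far from $Y_1\cup\dots\cup Y_{i-1}$. This is possible because the union has at most $\ell$ vertices. Direct $P_i$ from $S$ to $T$ if $i\le 9k$, and from $T$ to $S$ otherwise.
- Let $Q_i$ be the longest initial segment of $P_i$ that is disjoint from $\beta(Y)$ for some set $Y$ of at most $p$ vertices, and let $Y_i$ be such a set. The first vertex $v$ of $P_i$ qualifies, with $Y=\{v\}$, so $Q_i$ exists.

*The paths $Q_i$ are pairwise far.* If $i<j$, then $P_j$ is far from $Y_i$ and hence lies in $\beta(Y_i)$, whereas $Q_i$ is disjoint from $\beta(Y_i)$. So every path from $P_j$ to $Q_i$ meets $Y_i$, and has length more than $d$.

In particular, $Q_i=P_i$ for fewer than $k$ indices. Every other $Q_i$ satisfies
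$$Q_i\text{ meets }\beta(Y)\text{ for every set $Y$ of fewer than $p$ vertices.}\tag{$*$}$$
Indeed, suppose that $Q_i$ misses $\beta(Y)$, and let $v$ be the next vertex of $P_i$. Then $Q_i$ extended by $v$ misses $\beta(Y\cup\{v\})\subseteq\beta(Y)-v$, contrary to the choice of $Q_i$.

After discarding some paths and renaming, we have $2n=16k$ pairwise far paths satisfying $(*)$: paths $Q_1,\dots,Q_n$ starting in $S$, and paths $Q'_1,\dots,Q'_n$ starting in $T$.

### Step 3. Joining them by bundles

For each of these $2n$ paths, temporarily add $m$ new vertices adjacent to all of its vertices. Let $U$ be the set of new vertices for the $Q_i$, and $U'$ the set for the $Q'_j$. Then $|U|=|U'|=p$.

A set $Y$ of fewer than $p$ vertices misses some $u\in U$ and some $u'\in U'$. By $(*)$, both have a neighbour in $\beta(Y\cap V(G))$, so some $u$–$u'$ path avoids $Y$. Menger's theorem gives $p$ disjoint $U$–$U'$ paths, and these use every new vertex as an end. Deleting the new vertices leaves $p$ disjoint paths in $G$, with $m$ starting on each $Q_i$ and $m$ ending on each $Q'_j$.

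Apply Lemma 2 to these paths and the $Q_i$. Then apply it to the reverses of the resulting paths and the $Q'_j$. We obtain initial segments $A_i$ of $Q_i$ and $B_j$ of $Q'_j$, and a set $\mathcal L$ of at least $p/4=2km$ disjoint paths, such that:

- each member of $\mathcal L$ runs from some $A_i$ to some $B_j$, and has no inner vertex in any of the $2n$ segments;
- each of the $2n$ segments meets at most $m$ members of $\mathcal L$.

Call a pair $\{A_i,B_j\}$ *thick* if at least $q$ members of $\mathcal L$ join $A_i$ to $B_j$. The pairs that are not thick account for fewer than $n^2q=2m$ paths. So the thick pairs account for more than $2(k-1)m$.

Take a maximal collection of disjoint thick pairs, say $s$ of them. Every thick pair contains one of their $2s$ segments, so the thick pairs account for at most $2sm$ paths. Hence $s\ge k$.

Renumber so that $\{A_i,B_i\}$ is thick for $i=1,\dots,k$. Let $\mathcal L_i$ consist of $q$ members of $\mathcal L$ from $A_i$ to $B_i$, and let $H_i$ be the union of $A_i$, $B_i$ and the paths in $\mathcal L_i$. The graphs $H_1,\dots,H_k$ are connected and pairwise disjoint.

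### Step 4. One path from each bundle

Fix $i\le k$, and apply Lemma 3 to $A_i,B_i,H_j$ and $\mathcal L_i$ for each $j\ne i$. Since $q>(k-1)(t-1)d$, some $R_i\in\mathcal L_i$ has the following property: every path of length at most $d$ from $R_i$ to any $H_j$ with $j\neq i$ meets $A_i\cup B_i$.

The graph $F_i=A_i\cup R_i\cup B_i\subseteq H_i$ is connected and meets both $S$ and $T$. So it contains an $S$–$T$ path.

Suppose that a path of length at most $d$ joins $F_i$ to $F_j$, where $i\ne j$. It meets $A_i\cup B_i$, either at its end or by the choice of $R_i$. By symmetry, it also meets $A_j\cup B_j$. This is impossible, since these two sets are far by Step 2.

Hence $F_1,\dots,F_k$ contain $k$ pairwise far $S$–$T$ paths. This contradiction proves Theorem 1, and with it Theorem A. ∎

## 3. Supplement: the optimal radius

Liu [9] remarks that it is unknown whether the coefficient $1$ of $d$ in the radius of Theorem A is optimal. The optimal coefficient is $1/2$. Put $r=\lfloor d/2\rfloor$.

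**Theorem 4.** *Under the hypotheses of Theorem 1, there is a set $X$, of size bounded in terms of $k$, $d$ and $t$, such that every $S$–$T$ path is within distance $r$ of $X$.*

No smaller radius works, even for trees. For $r\ge1$, take a subdivided star with many legs of length $r$, and let $S=T$ be its set of leaves. No two $S$–$T$ paths are far, but a ball of radius $r-1$ contains at most one leaf.

Put $c=(18r+1)t+12$. A vertex $z$ is a *hub* of a family of disjoint paths if there are $c$ paths starting at $z$, called *spokes*, that have length between $1$ and $r$, are disjoint apart from $z$, and end on distinct members of the family.

We use Mader's theorem [10] that there is a constant $\gamma=\gamma(t)$ such that every simple graph $H$ with no $K_{3,t}$ minor has at most $\gamma|V(H)|$ edges.

**Lemma 5.** *Let $Q_1,\dots,Q_s$ be disjoint paths in a graph with no $K_{3,t}$ minor, and let $N=(c+1)^r$.*

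*(a) The paths have at most $2\binom sc$ hubs.*

*(b) If each $Q_j$ is at distance more than $r$ from every hub of $Q_1,\dots,Q_{j-1}$, then at most $8\gamma Ns$ pairs of the paths are not far.*

*Proof.* (a) Otherwise, three hubs have spokes to the same $c$ paths. For each such path $Q_i$, delete the first vertex from each of its three spokes, and let $W_i$ be the union of the remaining vertex sets. Then $|W_i|\le3r$. The set $D_i=V(Q_i)\cup W_i$ is connected and contains a neighbour of each of the three hubs.

Every vertex lies in at most four of the sets $D_i$. Discard the at most $12$ sets that contain one of the three hubs. If $D_i$ and $D_j$ meet, they do so in $W_i\cup W_j$. So among any $a$ of the sets, at most $9ra$ pairs meet. Their intersection graph is therefore $18r$-degenerate, and hence $(18r+1)$-colourable. Thus $t$ of the remaining sets are pairwise disjoint. With the three hubs they form a $K_{3,t}$ minor, a contradiction.

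(b) We first show that a ball of radius $r$ meets at most $N$ of the paths. Choose one vertex of the ball on each path that it meets. In a breadth-first search tree rooted at the centre, take the smallest subtree containing the root and these vertices.

If a vertex $z$ of this subtree had $c+1$ children, it would have spokes to $c+1$ distinct paths. Let $Q_j$ be the one of largest index. Then $z$ would be a hub of $Q_1,\dots,Q_{j-1}$ within distance $r$ of $Q_j$, a contradiction. So the subtree has at most $1+c+\dots+c^r\le N$ vertices.

We now use the sampling method of Clarkson and Shor [5]. Suppose that $e$ pairs are not far. For each such pair $Q_i,Q_j$, fix a path of length at most $2r+1$ between them, and an edge $uv$ whose deletion splits it into two parts of length at most $r$.

Keep each of $Q_1,\dots,Q_s$ independently with probability $\pi=1/(4N)$. The pair *survives* if $Q_i$ and $Q_j$ are kept and no other kept path is within distance $r$ of $u$ or $v$. This has probability at least $\pi^2(1-2N\pi)=\pi^2/2$.

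Assign each vertex that can reach a kept path to a nearest one, breaking ties by least index. This gives disjoint connected cells, one containing each kept path.

Suppose that the pair $Q_i,Q_j$ survives. Let $x$ lie on the part of the fixed path from $Q_i$ to $u$, and let $Q$ be a third kept path. Then
$$\operatorname{dist}(x,Q_i)\le r-\operatorname{dist}(x,u)<\operatorname{dist}(u,Q)-\operatorname{dist}(x,u)\le\operatorname{dist}(x,Q).$$
The same holds for $Q_j$ and $v$. So the fixed path stays in the cells of $Q_i$ and $Q_j$, and these two cells are adjacent.

Contracting the cells, applying Mader's theorem and taking expectations gives $e\pi^2/2\le\gamma\pi s$. That is, $e\le8\gamma Ns$. ∎

*Proof of Theorem 4.* Keep $q,n,m,p$ from Section 2. Choose an integer $h>16\gamma N(9k)^2$, taking $\gamma\ge1$, and redefine $\ell=2hp+2\binom{2h}{c}$. In the definition of $\tau$ and in Step 1, replace "far from $X$" by "at distance more than $r$ from $X$". Suppose again that the family of all $S$–$T$ paths has $\nu<k$ and $\tau>2k\ell$.

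Step 1 still holds, because a path through $X$ from a member of $\mathcal F_1$ to a member of $\mathcal F_2$ has length at least $2r+2>d$.

Run the construction of Step 2 for $2h$ rounds, starting from $S$ in the first $h$ rounds and from $T$ in the others. Choose $P_i$ at distance more than $r$ from $Y_1\cup\dots\cup Y_{i-1}$ and from all hubs of $Q_1,\dots,Q_{i-1}$. The $Q_i$ remain pairwise disjoint, since $P_j\subseteq\beta(Y_i)$ for $i<j$. So by Lemma 5(a), the set to be avoided always has at most $\ell$ vertices, and $P_i$ exists.

By Lemma 5(b), at most $16\gamma Nh$ pairs of the $Q_i$ are not far. Choose $9k$ indices uniformly at random from each half, independently for the two halves. The expected number of chosen pairs that are not far is at most $16\gamma Nh\,(9k/h)^2<1$. Hence some choice gives $18k$ pairwise far paths $Q_i$, half starting in $S$ and half in $T$.

The rest of Step 2, and Steps 3 and 4, apply unchanged and give a contradiction. So $2k\ell$ balls of radius $r$ suffice. ∎

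We have not reproved Liu's theorem for arbitrary excluded minors. Nor do these arguments address whether $k-1$ balls of bounded radius suffice on a surface.
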